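\documentclass[pra,aps,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Fully Gapped Topological Superfluid of Fermionic Polar Molecules\\ in an Elliptically Polarized Microwave Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study superfluid pairing in a dilute 2D gas of identical fermionic polar molecules dressed by a microwave field with ellipticity $0\le\varepsilon<1$. Anisotropy of the dipolar tail is known to strengthen the pairing, but it is expected to replace the topological $p_x+ip_y$ phase by a nodal $p_x$ phase. We show that for dressed molecules the nodes do not form. The field generates a gauge potential for the relative motion, which we express at any $\varepsilon$ through the population of the dark rotational state. This potential adds a time-reversal-odd term to the $p$-wave scattering amplitude, and we show that the term is nonzero except possibly at isolated ellipticities. The solution of the gap equation with all second order corrections is then fully gapped and has Chern number $\pm1$. The coupling constant exceeds that for circular polarization by a factor $\Lambda\simeq1+3\varepsilon/2$, and the minimal gap is of order $k_Fr_*T_c$, where $r_*$ is the dipolar length. Hence, for $k_Fr_*\to0$, both the critical temperature and the topological gap are exponentially larger than in a circularly polarized field at the same density and $r_*$. The limiting value $\Lambda=2.504$ cannot be exceeded by any polarization of a single field. For nearly circular polarization we obtain the whole crossover in closed form.
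\end{abstract}
\maketitle

\section{Introduction}

Dressing by a microwave (MW) field protects polar molecules against collisional loss \cite{Gorshkov} and has made it possible to evaporate fermionic molecules to quantum degeneracy \cite{Schindewolf}. The polarization of the field has become an experimental control parameter, used to induce scattering resonances \cite{Chen} and to deform the Fermi surface \cite{Biswas}. A central aim of this work is the $p_x+ip_y$ superfluid in two dimensions (2D), whose vortices bind Majorana zero modes \cite{Read}. Its usefulness depends on two energies: the transition temperature $T_c$, and the minimal quasiparticle gap $\Delta_{\min}$ which protects the zero modes.

Cooper and Shlyapnikov \cite{CS} showed that this phase arises in a circularly polarized field, where the intermolecular potential has the attractive tail $-\hbar^2r_*/mr^3$. For $g\equiv k_Fr_*\ll1$, Levinsen, Cooper, and Shlyapnikov \cite{LCS} obtained
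\begin{equation}\label{LCS}
\frac{T_c}{E_F}=\frac{\kappa}{g^{9\pi^2/64}}\exp\left(-\frac{3\pi}{4g}\right),\qquad \Delta_{\min}=\pi e^{-C}T_c ,
\end{equation}
where $k_F$ and $E_F$ are the Fermi momentum and energy, $C$ is the Euler constant, and $\kappa$ depends on short distances. The theory has since been extended to three dimensions \cite{Deng} and, numerically, to strong correlations \cite{Shi,NQS}. The latter studies use axially symmetric interactions and find that the growth of the gap with the attraction is stopped, at about $0.04E_F$, by a collapse instability. It is therefore of interest to strengthen the pairing without increasing the mean attraction.

An anisotropic tail does this, as is known for tilted dipoles \cite{Bruun,SB}. The resulting state, however, has $p_x$ symmetry, with nodes on the Fermi surface and $\Delta_{\min}=0$. A similar transition from a chiral to a nematic superfluid has been anticipated for elliptically dressed molecules \cite{Biswas}. This picture assumes that the molecules interact through a real scalar potential. Yet a rotating field breaks time reversal symmetry. It was remarked in Ref.~\cite{LCS}, without a calculation, that this should slightly favor one of the phases $p_x\pm ip_y$. Xu {\it et al.} \cite{Xu} identified the underlying gauge field for circular polarization, leaving aside elliptical polarization and pairing. In superconductors, time reversal breaking perturbations are known to be able to gap a nodal state \cite{Laughlin,Daido}.

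In this paper we show that the gauge field removes the nodal phase, so that the gain from anisotropy becomes available to the topological superfluid. For a fixed ellipticity $0<\varepsilon<1$ and $g\to0$ we replace Eq.~(\ref{LCS}) by
\begin{equation}\label{main}
\frac{T_c}{E_F}=\frac{\kappa(\varepsilon)}{g^{\nu}}\exp\left(-\frac{3\pi}{4\Lambda g}\right),\qquad
\Lambda\simeq1+\frac{3\varepsilon}{2},\qquad
\Delta_{\min}\simeq0.13\,\frac{|\sigma|k_F}{\varepsilon r_*}\,T_c .
\end{equation}
Here $\sigma$ is a density-independent scattering area, which is nonzero except possibly at isolated values of $\varepsilon$. The ratio $\Delta_{\min}/T_c$ is only linear in $g$. Thus the exponent of the topological gap, as well as that of $T_c$, is reduced by a factor of up to $5/2$. As in Ref.~\cite{LCS}, we work in the Born-Oppenheimer approximation and use many-body perturbation theory to second order in $g$.

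In Section II we derive the potential and the gauge field at arbitrary ellipticity. Section III gives the low-energy scattering amplitude and establishes that $\sigma\ne0$. In Section IV we reduce the gap equation to the Fermi surface, and in Section V we solve it and obtain Eq.~(\ref{main}). Section VI treats the crossover to circular polarization. In Section VII we discuss the scope of the results, including the question of losses.

\section{Interaction of elliptically dressed molecules}

We consider rigid rotors with dipole moment $d$, in the absence of a static field, confined tightly enough to the $\{x,y\}$ plane for their collisions to be 2D. Let $|0\rangle$ be the rotational ground state and $|x\rangle,|y\rangle,|z\rangle$ the first excited states, with transition dipole $d_c=d/\sqrt3$. The MW field is proportional to ${\rm Re}({\bf e}\,e^{-i\omega t})$, where
\begin{equation}
{\bf e}=\hat{\bf x}\cos\chi-i\hat{\bf y}\sin\chi,\qquad \varepsilon=\cos2\chi,\qquad 0<\chi\le\pi/4 .
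\end{equation}
The field rotates clockwise. It is circular for $\varepsilon=0$ and becomes linear for $\varepsilon\to1$. It couples $|0\rangle$ to $|e\rangle=\cos\chi|x\rangle-i\sin\chi|y\rangle$ and leaves $|\bar e\rangle=\sin\chi|x\rangle+i\cos\chi|y\rangle$ dark. In the rotating wave approximation, with Rabi frequency $\Omega_R$ and detuning $\delta\geq0$,
\begin{equation}
\hat H_0=\hbar\Omega_R\left(|e\rangle\langle0|+|0\rangle\langle e|\right)-\hbar\delta\left(|e\rangle\langle e|+|\bar e\rangle\langle\bar e|\right).
\end{equation}
All molecules are prepared in the upper dressed state $|+\rangle$. The resonant dipole-dipole interaction acts on the symmetrized two-molecule states $|0,j\rangle$ as the matrix $d_c^2(\delta_{ij}-3\hat r_i\hat r_j)/r^3$, so that $|z\rangle$ decouples.

For a separation ${\bf r}=(r,\phi)$, let $|\!\parallel\rangle$ and $|\!\perp\rangle$ be the excited states polarized along and across ${\bf r}$. We choose their phases so that
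\begin{equation}
|e\rangle=e_\parallel|\!\parallel\rangle+e_\perp|\!\perp\rangle,\qquad
e_{\parallel,\perp}=\sqrt{(1\pm\varepsilon\cos2\phi)/2}>0 .
\end{equation}
In the symmetrized basis $|0,0\rangle$, $|0,\parallel\rangle$, $|0,\perp\rangle$, $|\!\parallel,\parallel\rangle$, $|\!\parallel,\perp\rangle$, $|\!\perp,\perp\rangle$ the internal Hamiltonian of the pair is
\begin{equation}\label{matrix}
\hbar\begin{pmatrix}
0&\sqrt2\Omega_\parallel&\sqrt2\Omega_\perp&0&0&0\\
\sqrt2\Omega_\parallel&-\delta-2D&0&\sqrt2\Omega_\parallel&\Omega_\perp&0\\
\sqrt2\Omega_\perp&0&-\delta+D&0&\Omega_\parallel&\sqrt2\Omega_\perp\\
0&\sqrt2\Omega_\parallel&0&-2\delta&0&0\\
0&\Omega_\perp&\Omega_\parallel&0&-2\delta&0\\
0&0&\sqrt2\Omega_\perp&0&0&-2\delta
\end{pmatrix},
\end{equation}
with $\Omega_{\parallel,\perp}=\Omega_Re_{\parallel,\perp}$ and $D=d_c^2/\hbar r^3$. The off-diagonal elements are non-negative and connect all six states. By the Perron-Frobenius theorem the largest eigenvalue is simple for every ${\bf r}$, and its eigenvector $|u({\bf r})\rangle$ has positive components. For $r\to\infty$ this vector tends to $|+,+\rangle$.

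The eigenvalue, measured from its value at infinity, is the potential $V_0({\bf r})$. It is bounded below by the third diagonal element, which gives $V_0\ge d_c^2/r^3-\hbar\sqrt{\delta^2+4\Omega_R^2}$. Hence there is a repulsive core in all directions. At large distances first order perturbation theory gives the known tail \cite{Chen}
\begin{equation}\label{tail}
V_0=\frac{2\hbar^2r_*}{m}\,\frac{1-3|{\bf e}\cdot\hat{\bf r}|^2}{r^3}
=-\frac{\hbar^2r_*}{m}\,\frac{1+3\varepsilon\cos2\phi}{r^3},\qquad
r_*=\frac{md_c^2}{\hbar^2}\frac{\Omega_R^2}{\delta^2+4\Omega_R^2},
\end{equation}
with corrections $O(r^{-6})$. The length $r_*$ is independent of $\varepsilon$ and is the same as in Eq.~(\ref{LCS}).

We now turn to the gauge field. The vector $|u\rangle$ is real in the basis formed from $|0\rangle$, $|e\rangle$, and the combination $e_\perp|\!\parallel\rangle-e_\parallel|\!\perp\rangle$. This combination is the dark state up to a phase. The phase follows from
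\begin{equation}
e_\parallel\langle\bar e|\!\parallel\rangle=(\bar{\bf e}^{\,*}\!\cdot\hat{\bf r})({\bf e}\cdot\hat{\bf r})
=\tfrac12\left(\sqrt{1-\varepsilon^2}\cos2\phi-i\sin2\phi\right)\equiv e_\parallel e_\perp e^{-i\vartheta(\phi)} ,
\end{equation}
where $\bar{\bf e}$ is the polarization vector of $|\bar e\rangle$. Therefore $|u\rangle=\exp(-i\vartheta\hat N_{\bar e})|u_0\rangle$, where $\hat N_{\bar e}$ counts dark molecules and $|u_0\rangle$ is real in the fixed basis $|0\rangle,|e\rangle,|\bar e\rangle$. The Berry connection is then
\begin{equation}\label{A}
\bm{\mathcal A}=i\langle u|\nabla u\rangle=w\nabla\vartheta
=\frac{2\sqrt{1-\varepsilon^2}}{1-\varepsilon^2\cos^22\phi}\,\frac{w({\bf r})}{r}\,\hat{\bm\phi},\qquad w=\langle u|\hat N_{\bar e}|u\rangle .
\end{equation}
For $\varepsilon=0$ this is the in-plane result of Ref.~\cite{Xu}.

The dark population $w$ decays as $r^{-6}$, and it is strictly positive. Indeed, the dipolar matrix element between $|0,e\rangle$ and $|0,\bar e\rangle$ has modulus $3\hbar De_\parallel e_\perp\neq0$. If $w$ were zero, the eigenvalue equation would force the amplitude of $|0,e\rangle$ to vanish. This is impossible, since that amplitude is a sum of two positive terms.

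From now on we put $\hbar=m=1$. The adiabatic relative motion is governed by
\begin{equation}\label{H}
H=(-i\nabla-\bm{\mathcal A})^2+V_0+\left(\langle\nabla u|\nabla u\rangle-\mathcal A^2\right),
\end{equation}
acting on odd functions of ${\bf r}$. The last term is real and decays as $r^{-8}$. The operator $H$ is invariant under $y\to-y$ combined with complex conjugation, but not under either operation alone.

\section{Elastic scattering}

Let $\psi_{\bf k}$ be the standing-wave solution of $H\psi_{\bf k}=k^2\psi_{\bf k}$ that corresponds to the free wave $\sin{\bf k\cdot r}$. The pairing problem involves the amplitude
\begin{equation}
\bar f({\bf k}',{\bf k})=\int\sin({\bf k}'\!\cdot{\bf r})\,(H+\nabla^2)\psi_{\bf k}\,d^2r ,
\end{equation}
which is Hermitian for $k'=k$. We need it through order $k^2$, away from scattering resonances.

Following Ref.~\cite{LCS}, we introduce a radius $r_0\ll1/k$ that is much larger than $r_*$ and the core. For $r>r_0$ the tail is a perturbation. Its first order contribution is the part of
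\begin{equation}\label{Vq}
V({\bf q})=2\pi r_*q\,(1+\varepsilon\cos2\phi_{\bf q}),\qquad{\bf q}={\bf k}-{\bf k}',
\end{equation}
that is odd in ${\bf k}$. Here we used $\int_0^\infty J_2(x)x^{-2}dx=1/3$. All kernels below act on odd functions, so this projection will be implied.

For $r<r_0$ we have $\psi_{\bf k}=k_x\psi_x+k_y\psi_y$, where $\psi_x$ and $\psi_y$ are the zero-energy solutions growing as $x$ and $y$. To order $k^2$ this region gives only terms bilinear in ${\bf k}$ and ${\bf k}'$. One iteration of $\nabla^2\psi=V_0\psi$ at large $r$ yields
\begin{equation}\label{psi}
\psi_x=x+r_*\left[\left(1+\frac{3\varepsilon}{2}\right)\cos\phi+\frac{\varepsilon}{6}\cos3\phi\right]+o(1).
\end{equation}
The function $\psi_y$ is obtained by interchanging the axes and reversing the sign of $\varepsilon$.

By power counting, the second order contribution of the tail is $(kr_*)^2$ times a function of the angles, apart from a logarithm coming from $r_0<r<1/k$. The logarithm is found by inserting the second term of Eq.~(\ref{psi}) into $\int xV_0\psi_x\,d^2r$. This gives $-\pi B_xr_*^2\ln(1/kr_0)$, with
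\begin{equation}
B_{x,y}=\left(1\pm\frac{3\varepsilon}{2}\right)^2+\frac{\varepsilon^2}{4}.
\end{equation}
The dependence on $r_0$ cancels between the two regions. If $\phi$ and $\phi'$ are the directions of ${\bf k}$ and ${\bf k}'$, the real part of the amplitude is thus
\begin{equation}\label{Ref}
{\rm Re}\,\bar f=V({\bf k}-{\bf k}')+(kr_*)^2\left[\pi\ln(kr_*)\left(B_x\cos\phi\cos\phi'+B_y\sin\phi\sin\phi'\right)+W(\phi',\phi)\right].
\end{equation}
The function $W$ is real, symmetric, independent of $k$, and invariant under $(\phi,\phi')\to(-\phi,-\phi')$. It contains the short-range information that is even under time reversal.

To find the imaginary part, we note that the conjugate operator $H^*$ has solutions $\psi_{\bf k}^*$ and amplitude $\bar f^*$. Moreover, $H-H^*=2i(2\bm{\mathcal A}\cdot\nabla+{\rm div}\bm{\mathcal A})$. The two-potential formula and an integration by parts give the exact relation
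\begin{equation}
\bar f-\bar f^*=\int\psi_{{\bf k}'}(H-H^*)\psi_{\bf k}\,d^2r
=2i\int\bm{\mathcal A}\cdot(\psi_{{\bf k}'}\nabla\psi_{\bf k}-\psi_{\bf k}\nabla\psi_{{\bf k}'})\,d^2r .
\end{equation}
Since $\mathcal A=O(r^{-7})$, the integral converges when the zero-energy solutions are substituted. Hence
\begin{equation}\label{sigma}
{\rm Im}\,\bar f=\sigma k^2\sin(\phi-\phi'),\qquad
\sigma=\int\bm{\mathcal A}\cdot(\psi_x\nabla\psi_y-\psi_y\nabla\psi_x)\,d^2r .
\end{equation}

It remains to show that $\sigma$ does not vanish. As in Ref.~\cite{LCS}, we take $\Omega_R$ and $\delta$ such that there is no $p$-wave bound or threshold state for circular polarization. At $\varepsilon=0$ we have $\psi_x\pm i\psi_y=R_\pm(r)e^{\pm i\phi}$, with real $R_\pm$ that tend to $r$ at large distances. By the Sturm oscillation theorem these functions have no nodes. Then $\psi_x\partial_\phi\psi_y-\psi_y\partial_\phi\psi_x=R_+R_-$, and Eq.~(\ref{A}) gives
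\begin{equation}\label{sigma0}
\sigma(0)=4\pi\int_0^\infty w(r)R_+(r)R_-(r)\,\frac{dr}{r}>0 .
\end{equation}

Because the top eigenvalue of the matrix (\ref{matrix}) is simple, $H$ is analytic in $\varepsilon$ for $|\varepsilon|<1$. The leading $r^{-3}$ term of the core does not depend on $\varepsilon$. The terms that do are at most of order $r^{-2}$ at the origin and decay faster than the centrifugal barrier at infinity. They are therefore a relatively compact perturbation of the zero-energy problem. After the explicit terms in Eq.~(\ref{psi}) are subtracted, the analytic Fredholm theorem shows that $\psi_x$, $\psi_y$, and $\sigma$ are meromorphic in $\varepsilon$, with poles only at scattering resonances. By Eq.~(\ref{sigma0}), $\sigma(\varepsilon)$ is not identically zero. We conclude that it is positive on an interval starting at $\varepsilon=0$, and that its zeros in $0\le\varepsilon<1$, if any, are isolated. These zeros and the resonances are excluded below.

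For circular polarization, the harmonics $l=\pm1$ of Eqs.~(\ref{Ref}) and (\ref{sigma}) can be written as
\begin{equation}\label{fpm}
\bar f_\pm=-\frac83kr_*+\frac\pi2(kr_*)^2\ln(\rho_\pm kr_*),\qquad \ln\frac{\rho_-}{\rho_+}=\frac{2\sigma}{\pi r_*^2}.
\end{equation}
This is the amplitude of Ref.~\cite{LCS}, with its constant $\rho$ split into two.

\section{Superfluid pairing and the gap equation}

We measure momenta in units of $k_F=\sqrt{4\pi n}$, where $n$ is the density, and start from
\begin{equation}\label{gap0}
\Delta_{\bf k}=-\int\frac{d^2k'}{(2\pi)^2}\,\left[U({\bf k},{\bf k}')+\delta V({\bf k},{\bf k}')\right]
\frac{\tanh(E_{{\bf k}'}/2T)}{2E_{{\bf k}'}}\,\Delta_{{\bf k}'} .
\end{equation}
Here $U=H+\nabla^2$ is the bare interaction, $\delta V$ is the Gor'kov-Melik-Barkhudarov correction \cite{GM}, and $E_{\bf k}=\sqrt{\xi_{\bf k}^2+|\Delta_{\bf k}|^2}$. The normal-state dispersion $\xi_{\bf k}$ includes the first order self-energy. The steps that follow are those of Refs.~\cite{LCS,SB}, with the term (\ref{sigma}) retained.

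We subtract the principal value of $1/(k'^2-1)$ from $\tanh(E_{{\bf k}'}/2T)/2E_{{\bf k}'}$. The subtracted term replaces $U$ by $\bar f$. Leaving the self-energy aside for the moment, the integral of the remainder with a smooth function $Y({\bf k}')$ is
\begin{equation}
\frac1{2\pi}\int\frac{d\phi'}{2\pi}\left\{{\cal L}(\phi')Y(\hat{\bf k}')+\int_0^1\frac{Y(\sqrt x\,\hat{\bf k}')-Y(\hat{\bf k}')}{1-x}\,dx\right\},
\qquad
{\cal L}(\phi)=\int_0^{E_F}\frac{\tanh(E/2T)}{E}\,d\xi ,
\end{equation}
where $E=\sqrt{\xi^2+|\Delta(\phi)|^2}$. In particular, ${\cal L}=\ln(2e^CE_F/\pi T_c)$ at the transition and ${\cal L}=\ln(2E_F/|\Delta(\phi)|)$ at $T=0$. The integral over $x$ contains no large logarithm and can be eliminated by one iteration. We arrive at an equation on the Fermi surface:
\begin{equation}\label{gap}
\Delta(\phi)=\int\frac{d\phi'}{2\pi}K(\phi,\phi'){\cal L}(\phi')\Delta(\phi'),\qquad
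K=-\frac{\bar f({\bf k},{\bf k}')+\delta V({\bf k},{\bf k}')}{2\pi}+K_P+K_F .
\end{equation}
The iteration produces the Pauli blocking term
\begin{equation}\label{KP}
K_P=\frac1{4\pi^2}\int\frac{d\phi_{\bf n}}{2\pi}\int_0^1\frac{dx}{1-x}
\left[V({\bf k}-\sqrt x\,{\bf n})V(\sqrt x\,{\bf n}-{\bf k}')-V({\bf k}-{\bf n})V({\bf n}-{\bf k}')\right],
\end{equation}
where ${\bf n}$ is a unit vector. On odd functions, the four particle-hole diagrams given in the Appendix of Ref.~\cite{LCS} combine into
\begin{equation}\label{dV}
\delta V=\int\frac{d^2q}{(2\pi)^2}\frac{N({\bf q}+{\bf p}_-/2)-N({\bf q}-{\bf p}_-/2)}{{\bf q}\cdot{\bf p}_-}
\left[V({\bf p}_-)-V({\bf q}-{\bf p}_+/2)\right]\left[V({\bf p}_-)-V({\bf q}+{\bf p}_+/2)\right],
\end{equation}
with ${\bf p}_\pm={\bf k}\pm{\bf k}'$ and $N({\bf q})=\Theta(1-q)$.

The term $K_F$ comes from the self-energy $\Sigma({\bf k})=-\int V({\bf k}-{\bf q})N({\bf q})\,d^2q/(2\pi)^2$. Integration in polar coordinates centered at ${\bf k}$ gives, at $k=1$,
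\begin{equation}
\Sigma=-\frac{16g}{9\pi}\left(1+\frac35\varepsilon\cos2\phi\right),\qquad
\partial_k\Sigma=-\frac{4g}{3\pi}\left(1+\frac75\varepsilon\cos2\phi\right).
\end{equation}
The Fermi surface is displaced by $\delta k=(16g\varepsilon/15\pi)\cos2\phi$, and the angular density of states is multiplied by $1-\partial_k\Sigma$. Hence
\begin{equation}\label{KF}
K_F=-\frac1{2\pi}\left[\delta k(\phi)\,\partial_k+\delta k(\phi')\,\partial_{k'}-(\partial_k\Sigma)(\phi')\right]V({\bf k}-{\bf k}').
\end{equation}
The quasiparticle residue, retardation, and three-body forces affect $K$ only beyond order $g^2$.

The first order part of $K$ is $-2g|\sin\frac{\phi-\phi'}{2}|\,[1-\varepsilon\cos(\phi+\phi')]$. A kernel of this form was solved numerically for tilted dipoles in Ref.~\cite{SB}. We use $-2|\sin(x/2)|=(4/\pi)\sum_ne^{inx}/(4n^2-1)$ and pass to the basis $e^{il\phi}$ with odd $l$. The full kernel becomes
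\begin{equation}\label{Kdec}
K=\lambda_0\left[J+\gamma\left(|1\rangle\langle1|-|{-1}\rangle\langle-1|\right)\right]+K_2,\qquad
\lambda_0=\frac{4g}{3\pi},\qquad\gamma=\frac{3\sigma k_F}{16r_*},
\end{equation}
where the symmetric matrix $J$ has the nonzero elements
\begin{equation}\label{J}
J_{ll}=\frac{3}{4l^2-1},\qquad J_{l,l+2}=-\frac{3\varepsilon/2}{4(l+1)^2-1}.
\end{equation}
The kernel $K_2=O(g^2\ln g)$ collects the second term of Eq.~(\ref{Ref}) and the contributions (\ref{KP}), (\ref{dV}), and (\ref{KF}). It is real and commutes with the reflection $\phi\to-\phi$. At this order, only the term with $\gamma=O(g)$ mixes cosines and sines.

\section{Order parameter and transition temperature}

Let us fix $0<\varepsilon<1$ and take $g\to0$. The matrix $J$ connects positive and negative $l$ only through $J_{1,-1}=3\varepsilon/2$. On the functions $\cos l\phi$ and $\sin l\phi$ with $l=1,3,\dots$, it therefore acts as
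\begin{equation}\label{Jcs}
J^{c}=J_0+\frac{3\varepsilon}{2}P,\qquad J^{s}=J_0-\frac{3\varepsilon}{2}P ,
\end{equation}
respectively. Here $J_0$ is the block of $J$ with $l>0$, and $P$ is the projector on $l=1$.

Denote the largest eigenvalue of $J^c$ by $\Lambda$ and its normalized eigenvector by $c_l$, with $c_1>0$. Elimination of the components $l\geq3$ gives
\begin{equation}\label{Lambda}
\Lambda=1+\frac{3\varepsilon}{2}+\cfrac{(\varepsilon/10)^2}{\Lambda-\frac3{35}-\cfrac{(\varepsilon/42)^2}{\Lambda-\frac1{33}-\cdots}} .
\end{equation}
The row sums bound the norm of the block $l\ge3$ by $3/35+1/42<0.11$, while $\Lambda\geq J^c_{11}=1+3\varepsilon/2$. It follows that
\begin{equation}\label{bounds}
0\le\Lambda-1-\frac{3\varepsilon}2\le\frac{\varepsilon^2/100}{0.89+3\varepsilon/2}<0.005,\qquad
\left|\frac{c_{l+2}}{c_l}\right|\le\frac{|J_{l,l+2}|}{0.89+3\varepsilon/2}.
\end{equation}
For $\varepsilon\to1$, Eq.~(\ref{Lambda}) gives $\Lambda=2.504$. The signs of $c_l$ alternate. The first ratio in Eq.~(\ref{bounds}) is below $0.042$ and all later ones are below $0.01$, so that $\sum_{l\ge3}l|c_l|<0.13c_1$. Since $|\cos l\phi|\le l|\cos\phi|$ and $|\sin l\phi|\le l|\sin\phi|$ for odd $l$, the functions
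\begin{equation}\label{XY}
X(\phi)=\sum_lc_l\cos l\phi,\qquad Y(\phi)=\sum_lc_l\sin l\phi
\end{equation}
satisfy $X/\cos\phi>0.87c_1$ and $Y/\sin\phi>0.87c_1$.

The eigenvalue $\Lambda$ is separated from the rest of the spectrum of $J$. By interlacing, the other eigenvalues of $J^c$ are below $0.11$. Those of $J^s$ do not exceed the top of the spectrum of $J_0$, which by the same elimination is at most $1+\varepsilon^2/89<\Lambda$. The largest eigenvalue $\lambda$ of $K$ is then given by nondegenerate perturbation theory. The term with $\gamma$ has zero average in a real state, and we find
\begin{equation}\label{lambda}
\lambda=\lambda_0\Lambda+2\langle X|K_2|X\rangle+O(g^3\ln^2g),\qquad
2\langle X|K_2|X\rangle=g^2\left[\frac{c_1^2B_x}{4}\ln\frac1g+M(\varepsilon)\right],
\end{equation}
where the brackets denote angular averages. The density-independent number $M$ is the average, in the state $\sqrt2X$, of $-W/2\pi+(K_P+K_F-\delta V/2\pi)/g^2$.

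The transition occurs at $\lambda\ln(2e^CE_F/\pi T_c)=1$. At weak coupling the Kosterlitz-Thouless temperature differs from this $T_c$ only by a relative amount of order $T_c/E_F$ \cite{Miyake}. Expanding $1/\lambda$ we obtain
\begin{equation}\label{Tc}
\frac{T_c}{E_F}=\frac{\kappa(\varepsilon)}{g^{\nu}}\exp\left(-\frac{3\pi}{4\Lambda g}\right)\left[1+O(g\ln^2g)\right],\qquad
\nu=\frac{9\pi^2}{64}\frac{c_1^2B_x}{\Lambda^2},\qquad
\kappa(\varepsilon)=\frac{2e^C}{\pi}\exp\frac{9\pi^2M}{16\Lambda^2}.
\end{equation}

We now find the order parameter at any $T<T_c$. Write ${\cal L}=1/\lambda+\ell(\phi)$. For a gap of order $T_c$ the function $\ell$ is of order unity, apart from an integrable logarithm where $|\Delta|$ is small. Equation (\ref{gap}) reads
\begin{equation}\label{gapell}
(1-K/\lambda)\Delta=K\ell\Delta .
\end{equation}
The operator on the left has an inverse of order unity on the complement of the leading eigenvector, while $K=O(g)$. Thus $\Delta$ is close to that eigenvector. Solutions built on the other eigenvectors have exponentially smaller gaps and condensation energies. The symmetry of $H$ allows us to choose the phase so that $\Delta(-\phi)=\Delta^*(\phi)$. The real part is then a cosine series and equals $\Delta_0X$ up to a relative correction $O(g\ln g)$. As it contains only odd harmonics, it vanishes exactly at $\phi=\pm\pi/2$. The gap in these directions is set by the imaginary part alone.

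The imaginary part is a sine series. The kernel $K_2$ and the even function $\ell$ cannot generate it from the real part, so its only source is the term with $\gamma$, which maps $\cos\phi$ to $i\gamma\sin\phi$. With ${\rm Im}\,\Delta=\Delta_0\sum_lv_l\sin l\phi$, Eq.~(\ref{gapell}) gives
\begin{equation}
(\Lambda-J^s)\,v=\gamma Pc ,
\end{equation}
again up to relative corrections $O(g\ln g)$. By Eq.~(\ref{Jcs}) we have $(\Lambda-J^s)c=3\varepsilon Pc$. The solution is therefore $v=\gamma c/3\varepsilon$, and
\begin{equation}\label{Delta}
\Delta(\phi)=\Delta_0(T)\left[X(\phi)+i\,\frac{\sigma k_F}{16\,\varepsilon r_*}\,Y(\phi)\right].
\end{equation}

According to the inequalities below Eq.~(\ref{XY}), this function never vanishes, and it can be deformed into $\cos\phi+i\,{\rm sgn}(\sigma)\sin\phi$ without passing through zero. Its phase winds once around the Fermi surface. The superfluid is thus fully gapped, with Chern number ${\rm sgn}\,\sigma$, at all temperatures below $T_c$. It belongs to the weak-pairing phase of Ref.~\cite{Read}, in which each vortex binds a Majorana mode.

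The amplitude $\Delta_0$ follows from projecting Eq.~(\ref{gapell}) on $X$, which gives $\langle X^2\ell\rangle=0$. At $T=0$ we have $\ell=\ln(\pi e^{-C}T_c/|\Delta|)$. Using $\langle X^2\rangle=1/2$ and $Y(\pi/2)=\sum_l|c_l|$, we obtain to leading order in $g$
\begin{equation}\label{Dmin}
\Delta_0=\pi e^{-C}T_c\exp\left(-2\langle X^2\ln|X|\rangle\right),\qquad
\Delta_{\min}=\frac{|\sigma|k_F}{16\,\varepsilon r_*}\,\Delta_0\sum_l|c_l| .
\end{equation}
If the small harmonics $l\ge3$ are dropped, then $\Delta_0=2\pi e^{-C-1/2}T_c=2.14T_c$, which gives the coefficient in Eq.~(\ref{main}).

Equations (\ref{Tc}) and (\ref{Dmin}) are the main result of this paper. Let us compare them with Eq.~(\ref{LCS}) for the same molecules, density, Rabi frequency, and detuning. Up to powers of $g$ and density-independent constants, both $T_c$ and $\Delta_{\min}$ are multiplied by
\begin{equation}\label{gain}
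\exp\left[\frac{3\pi}{4g}\left(1-\frac1\Lambda\right)\right].
\end{equation}
For $\varepsilon\to1$ the exponential in the topological gap changes from $e^{-2.356/g}$ to $e^{-0.941/g}$. The first order interaction energy is the average of $V({\bf k}-{\bf k}')$ over two circular Fermi seas and does not depend on $\varepsilon$. At this order, the gain therefore leaves the compressibility unchanged.

No other polarization gives a larger coupling constant. For an arbitrary complex unit vector ${\bf e}$, choose the axes in the plane so that $|{\bf e}\cdot\hat{\bf r}|^2=p_1\cos^2\phi+p_2\sin^2\phi$, and put $p_3=|e_z|^2=1-p_1-p_2$. The first form of Eq.~(\ref{tail}) shows that $J$ is replaced by
\begin{equation}
p_1J(\varepsilon=1)+p_2J(\varepsilon=-1)-2p_3J(\varepsilon=0).
\end{equation}
The matrices $J(\varepsilon=\pm1)$ differ only by a rotation of the axes, and $J(\varepsilon=0)$ is positive. Hence the largest eigenvalue is at most $\Lambda(1)=2.504$.

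\section{Nearly circular polarization}

Equation (\ref{Delta}) does not apply for $\varepsilon=O(g)$, where the two $p$-wave states compete. In this regime the harmonics $|l|\ge3$ and the dependence of $K_2$ on $\varepsilon$ affect the eigenvalues only beyond order $g^2$. We may write $\Delta=a_+e^{i\phi}+a_-e^{-i\phi}$.

At $\varepsilon=0$ the two eigenvalues are
\begin{equation}
\lambda_\pm=\lambda_0-\frac{g^2}{4}\ln(\rho_\pm g)-\eta\lambda_0^2-\frac{\alpha g^2}{2\pi}+\lambda_0^2 ,
\end{equation}
where the last three terms come from $K_P$, $\delta V$, and $K_F$. The constants $\eta$ and $\alpha$ were computed numerically in Ref.~\cite{LCS}. Their exact values, derived in the Appendix, lead to the transition temperatures
\begin{equation}\label{Tpm}
\frac{T_\pm}{E_F}=\frac{\kappa_0\,e^{-3\pi/4g}}{(\rho_\pm g)^{9\pi^2/64}},\qquad
\kappa_0=\frac{32}{\pi}\exp\left(C+\frac{45}{16}-\frac{3\pi^2}{8}-\frac{3G}{2}-\frac{63\zeta(3)}{32}\right)=0.177,
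\end{equation}
where $G$ is the Catalan constant. With the parametrization $\rho=1.13e^{\pi A}$ of Ref.~\cite{LCS}, this refines the coefficient $0.16$ found there to $0.150$. From Eqs.~(\ref{fpm}) and (\ref{sigma0}),
\begin{equation}\label{h}
h\equiv\ln\frac{T_+}{T_-}=\frac{9\pi\,\sigma(0)}{32\,r_*^2}>0 .
\end{equation}
The Cooper pairs thus rotate against the MW field. The splitting of the two chiralities, anticipated in Ref.~\cite{LCS}, is a density-independent factor in $T_c$.

The ellipticity adds to $K$ the off-diagonal element $3\varepsilon\lambda_0/2$. In the subspace $l=\pm1$, with $\Delta_\pm=\pi e^{-C}T_\pm$, we have
\begin{equation}
{\cal M}\equiv\ln(2E_F)-K^{-1}=\begin{pmatrix}\ln\Delta_+&b\\ b&\ln\Delta_-\end{pmatrix},\qquad b=\frac{9\pi\varepsilon}{8g}.
\end{equation}
The largest eigenvalue of ${\cal M}$ is $\ln(\pi e^{-C}T_c)$, so that
\begin{equation}\label{Tcross}
T_c=\sqrt{T_+T_-}\,\exp\sqrt{b^2+h^2/4}.
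\end{equation}

At $T=0$ the ground state minimizes $\langle|\Delta|^2(\ln|\Delta|-1/2)\rangle-a^\dagger{\cal M}a$, whose stationarity condition is Eq.~(\ref{gap}). The first term is independent of the relative phase of $a_\pm$ and symmetric under their interchange. Since $b\geq0$ and $h>0$, the minimum has $a_+>0$ and $a_-=ta_+$ with $0\le t\le1$. Using $\ln|\Delta|=\ln a_++t\cos2\phi-(t^2/2)\cos4\phi+\dots$, we obtain the two equations
\begin{equation}
\ln a_++\frac{t^2}{2}=\ln\Delta_++bt,\qquad t\left(\ln a_++\frac12\right)=t\ln\Delta_-+b .
\end{equation}
Elimination of $a_+$ gives $(1-t^2)(b-t/2)=ht$, which excludes $t=1$. Therefore
\begin{equation}\label{cross}
b=\frac t2+\frac{ht}{1-t^2},\qquad
\Delta_{\min}=a_+(1-t)=\Delta_+(1-t)\exp\left(bt-\frac{t^2}{2}\right).
\end{equation}
The right-hand side of the first equation increases from zero to infinity on $0\le t<1$. There is exactly one solution for every $b$, and it is fully gapped.

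If the gauge field were omitted, we would have $h=0$ and $t=\min(2b,1)$. This is the familiar transition from $p_x+ip_y$ to $p_x$ \cite{GR}, and it would destroy the topological phase already at $\varepsilon=4g/9\pi$. For $h>0$ the transition is absent. At large $b$, Eqs.~(\ref{Tcross}) and (\ref{cross}) give
\begin{equation}\label{largeb}
\Delta_{\min}\simeq\Delta_+\frac{h}{2b}\,e^{\,b-(1+h)/2}\simeq\pi e^{-C-1/2}\,\frac{\sigma k_F}{8\varepsilon r_*}\,T_c ,
\end{equation}
in agreement with the small-$\varepsilon$ limit of Eq.~(\ref{Dmin}). Note that $T_c$ grows monotonically with $b$, whereas $\Delta_{\min}$ first decreases. For small $h$ it overtakes the circular value $\Delta_+$ when $e^b/b$ exceeds approximately $2\sqrt e/h$.

\section{Concluding remarks}

We have found that an elliptically polarized field raises the coupling constant of the topological superfluid by a factor of up to $5/2$. The gauge field produced by the same MW field keeps the spectrum gapped, at the cost of only one power of $k_Fr_*$. It also fixes the chirality, which is reversed by reversing the rotation of the field.

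These are weak coupling results for a homogeneous gas. They do not determine whether ellipticity can raise the absolute maximum of the gap found in the strongly correlated regime \cite{Shi,NQS}. The quantities $\Lambda$ and $\nu$ are universal, whereas $\kappa(\varepsilon)$ and the magnitude of $\sigma$ require a numerical solution of the two-body problem (\ref{H}), which we have not carried out. The density below which $\Delta_{\min}$ exceeds its circular value depends on these numbers, as Eq.~(\ref{largeb}) shows. Protection of the Majorana modes requires $T\ll\Delta_{\min}$, which is a stronger condition than $T<T_c$.

We have also not calculated inelastic rates. As for circular polarization, the lifetime must exceed $\hbar/\Delta_{\min}$, which sets a lower limit on $g$, and two-molecule bound states should be avoided. Ellipticity deepens the potential well and can create such states \cite{Chen}. If they are absent at $\varepsilon=0$, they remain absent over a finite interval of $\varepsilon$, and the gain (\ref{gain}) is exponential throughout that interval. At larger $\varepsilon$ they can be removed by lowering $\Omega_R$ and $\delta$ at a fixed ratio. This enlarges the core at constant $r_*$ but weakens the shielding. The best compromise has to be found from coupled-channel calculations, possibly with a second MW field \cite{Karman}. The argument of Sections IV--VI carries over to such schemes, since it uses only the tail (\ref{tail}), the combined mirror and time reversal symmetry, and $\sigma\neq0$.

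\section*{Appendix}

Here we evaluate $\alpha$ and $\eta$ at $\varepsilon=0$.

Let $2\theta$ be the angle between ${\bf k}$ and ${\bf k}'$, so that $p_-=2\sin\theta$ and $p_+=2\cos\theta$. The integration region in Eq.~(\ref{dV}) consists of two crescents with common tips at $\pm{\bf p}_+/2$. We use bipolar coordinates $(\beta,v)$ with foci at these tips. The components of ${\bf q}$ along ${\bf p}_-$ and ${\bf p}_+$ are $\cos\theta\sin\beta/Q$ and $\cos\theta\sinh v/Q$, where $Q=\cosh v-\cos\beta$. The distances to the foci are $r_{1,2}=\cos\theta\sqrt{2/Q}\,e^{\pm v/2}$, the area element is $\cos^2\theta\,d\beta\,dv/Q^2$, and one crescent is the strip $|\beta-\pi/2|<\theta$. The two crescents contribute equally, and
\begin{equation}
\delta V=-g^2\cot\theta\int_{\pi/2-\theta}^{\pi/2+\theta}\frac{d\beta}{\sin\beta}\int_{-\infty}^{\infty}\frac{dv}{Q}\,(2\sin\theta-r_1)(2\sin\theta-r_2).
\end{equation}
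Put $\beta=\pi/2-\tau$. The parts even in $\tau$ of the integrals of $1/Q$, $r_{1,2}/Q$, and $r_1r_2/Q$ over $v$ are, respectively,
\begin{equation}
\pi\sec\tau,\qquad 4\cos\theta\sec^2\tau,\qquad 4\cos^2\theta\left(\sec^2\tau+\tau\sin\tau\sec^3\tau\right).
\end{equation}
Integrating over $\tau$ and writing $L={\rm artanh}\sin\theta$, we find
\begin{equation}
\frac{\delta V}{g^2}=-8\pi\sin^2\theta+16\left(\sin\theta+L\cos^2\theta\right)
-\frac83\left(\frac{\theta+L\cos^3\theta}{\sin\theta}+\cos\theta\right).
\end{equation}
The $p$-wave part is $\alpha=(2/\pi)\int_0^{\pi/2}\cos2\theta\,(\delta V/g^2)\,d\theta$. Apart from elementary integrals, we need $\int_0^{\pi/2}L\,d\theta=\int_0^{\pi/2}\theta\,d\theta/\sin\theta=2G$ and $\int_0^{\pi/2}L\cot\theta\,d\theta=\pi^2/8$. The three terms give
\begin{equation}
\alpha=2\pi+\frac{32}{\pi}\left(\frac G2-\frac34\right)-\frac{16}{3\pi}\left(2G-\frac52+\frac{\pi^2}{8}\right)
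=\frac{4\pi}{3}+\frac{16(G-2)}{3\pi}=2.348 .
\end{equation}
They agree with the values $2\pi$, $2\times(-1.5)$, and $-1.0$ of Ref.~\cite{LCS}.

We now turn to $\eta$. Let ${\sf K}$ and ${\sf E}$ be the complete elliptic integrals with parameter $x$. The $p$-wave part of $V({\bf k}-\sqrt x\,{\bf n})$, divided by its value at $x=1$, is $[(1+x){\sf E}-(1-x){\sf K}]/2\sqrt x$. Equation (\ref{KP}) then gives
\begin{equation}
\eta=\lim_{y\to0}\left\{\ln\frac1y-\int_0^{1-y}\frac{[(1+x){\sf E}-(1-x){\sf K}]^2}{4x(1-x)}\,dx\right\}.
\end{equation}
Using ${\sf E}'=({\sf E}-{\sf K})/2x$ and ${\sf K}'=[{\sf E}-(1-x){\sf K}]/[2x(1-x)]$, one verifies that the integrand equals
\begin{equation}
\frac{d}{dx}\left[2{\sf E}{\sf K}-\frac54(1-x){\sf K}^2-\frac34{\sf E}^2\right]-\frac{({\sf E}+{\sf K})^2}{4}.
\end{equation}
The total derivative contributes $\ln(16/y)-3/4$. For the last term we use $\int_0^1{\sf K}^2dx=7\zeta(3)/2$ \cite{Wan}, together with the identities
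\begin{equation}
\frac{d}{dx}\left[(1-x){\sf E}{\sf K}-\frac{{\sf E}^2+(1-x){\sf K}^2}{2}\right]=\frac{{\sf K}^2}{2}-{\sf E}{\sf K},\qquad
\frac{d}{dx}\left(x{\sf E}^2\right)=2{\sf E}^2-{\sf E}{\sf K}.
\end{equation}
They give $\int_0^1{\sf E}{\sf K}\,dx=7\zeta(3)/4+1/2$ and $\int_0^1{\sf E}^2dx=7\zeta(3)/8+3/4$. Hence
\begin{equation}
\eta=\frac{19}{16}+\frac{63\zeta(3)}{32}-4\ln2=0.781,
\end{equation}
to be compared with $0.78$ in Ref.~\cite{LCS}. Substituting these results into $\kappa_0=(2e^C/\pi)\exp(1-\eta-9\pi\alpha/32)$ we obtain Eq.~(\ref{Tpm}).

\begin{thebibliography}{99}
\bibitem{Gorshkov} A. V. Gorshkov {\it et al.}, Phys. Rev. Lett. {\bf 101}, 073201 (2008).
\bibitem{Schindewolf} A. Schindewolf {\it et al.}, Nature {\bf 607}, 677 (2022).
\bibitem{Chen} X.-Y. Chen {\it et al.}, Nature {\bf 614}, 59 (2023).
\bibitem{Biswas} S. Biswas {\it et al.}, arXiv:2602.22447.
\bibitem{Read} N. Read and D. Green, Phys. Rev. B {\bf 61}, 10267 (2000).
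\bibitem{CS} N. R. Cooper and G. V. Shlyapnikov, Phys. Rev. Lett. {\bf 103}, 155302 (2009).
\bibitem{LCS} J. Levinsen, N. R. Cooper, and G. V. Shlyapnikov, Phys. Rev. A {\bf 84}, 013603 (2011); arXiv:1103.3859.
\bibitem{Deng} F. Deng, X.-Y. Chen, X.-Y. Luo, W. Zhang, S. Yi, and T. Shi, Phys. Rev. Lett. {\bf 130}, 183001 (2023).
\bibitem{Shi} T. Shi, arXiv:2609.07744.
\bibitem{NQS} L. P. Bleiziffer, L. Wang, and T. Shi, arXiv:2612.03288.
\bibitem{Bruun} G. M. Bruun and E. Taylor, Phys. Rev. Lett. {\bf 101}, 245301 (2008).
\bibitem{SB} L. M. Sieberer and M. A. Baranov, Phys. Rev. A {\bf 84}, 063633 (2011).
\bibitem{Xu} B. Xu, F. Yang, R. Qi, H. Zhai, and P. Zhang, arXiv:2410.10806.
\bibitem{Laughlin} R. B. Laughlin, Phys. Rev. Lett. {\bf 80}, 5188 (1998).
\bibitem{Daido} A. Daido and Y. Yanase, arXiv:1605.00083.
\bibitem{GM} L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP {\bf 13}, 1018 (1961).
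\bibitem{Miyake} K. Miyake, Prog. Theor. Phys. {\bf 69}, 1794 (1983).
\bibitem{GR} V. Gurarie and L. Radzihovsky, Ann. Phys. (N.Y.) {\bf 322}, 2 (2007).
\bibitem{Karman} T. Karman, N. Bigagli, W. Yuan, S. Zhang, I. Stevenson, and S. Will, arXiv:2501.08095.
\bibitem{Wan} J. G. Wan, Adv. Appl. Math. {\bf 48}, 121 (2012).
\end{thebibliography}

\end{document}
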